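\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\fpd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Lagrange multiplier rule for first-order field theories}
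\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Lagrange multiplier rule, with global smooth multipliers, for field theories subject to nonlinear involutive differential constraints with no real characteristics and no complex characteristics over the boundary. For constraints of maximal complex rank on a manifold with boundary, the Lepage equivalent problem is shown to be contravariant on an open dense set of admissible sections. The complex condition cannot be replaced by the real one: every symbol which has maximal rank on real covectors only gives rise to a convex problem whose minimizer has no nonzero multiplier.
\end{abstract}

\section{Introduction}\label{sec:intro}

A variational problem with differential constraints can be set up in two ways. One may compare only the fields which obey the constraints, or one may add the constraints to the Lagrangian with undetermined coefficients and vary everything freely. The \emph{multiplier rule} asserts that every solution of the first problem comes from a solution of the second. In geometric field theory the second problem is the \emph{Lepage equivalent} of the first~\cite{Gotay,Griffiths}, and the rule is known as its \emph{contravariance}. The Routh reduction of Capriotti and Garc\'{\i}a-Tora\~no Andr\'es~\cite{CG} starts from this equivalence for the contact constraints, where it can be checked by hand. Reduction then creates a new constraint, since a reduced field can be reconstructed only if a certain connection is flat. In~\cite{CG} flatness is imposed after the field equations have been derived. To make it, or any other differential constraint, part of the variational principle, one needs the multiplier rule.

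For one independent variable the rule goes back to Mayer and Hilbert (see~\cite{Bliss,Hsu}). It holds for all constraints of maximal rank, provided that the Lagrangian also receives a multiplier, which vanishes in the \emph{abnormal} case. For several variables no theorem of comparable generality seems to be available, and contravariance is either assumed or verified case by case; the gap is pointed out in~\cite{Gotay,CC,Palatini}. It can be closed when the linearized constraint is inverted by a local operator (see~\cite{GGR} and~\cite[Section 2.3]{Gromov}), and it has been closed for particular constraints such as flatness~\cite{CGR}, incompressibility~\cite{LTO} and prescribed scalar curvature~\cite{Corvino}. There are three difficulties in general. The linearized constraint need not have closed range. Its solutions need not be tangent to families of admissible fields. Finally, constraints such as flatness satisfy Bianchi identities, and these produce infinitely many abnormal multipliers which carry no information.

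In this paper we show that the classical theory extends to several variables once the rank condition is imposed on \emph{complex} covectors, a distinction which is invisible in dimension one. Consider an involutive constraint with no real characteristics, and with no complex characteristics over the boundary. We prove that the abnormal multipliers, taken modulo those which come from the Bianchi identities, form a finite-dimensional space, and that every critical section has a nontrivial smooth multiplier on the whole base (Theorem~\ref{thm:rule}). No analyticity or genericity is assumed. We then prove that the multiplier can be taken to be normal wherever the dimension of that space is locally constant, provided that a second finite-dimensional space vanishes (Theorem~\ref{thm:contra}). For constraints of maximal complex rank on a manifold with boundary, this gives contravariance on an open dense set of admissible sections, the same for all Lagrangians. In the opposite direction, among symbols of maximal real rank, those of maximal complex rank are \emph{exactly} the ones for which the rule always holds (Theorem~\ref{thm:sharp}). For the others it fails even locally, and even with distributions as multipliers.

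Several of the tools are known. Combining the Nullstellensatz with Sobolev's integral formula is an idea of K.~T.~Smith~\cite{Smith}. Inverses which preserve supports were built by Bogovski\u{\i}~\cite{Bogovskii} for the divergence, by Costabel and McIntosh~\cite{CM} for the de Rham complex, and by Delay~\cite{Delay} and Isett, Mao, Oh and Tao~\cite{IMOT} for large classes of underdetermined operators. In the maximal rank case our linear theory is essentially contained in these works; see also~\cite{Sweeney} for coercive boundary problems for Spencer complexes. The reduction to finitely many equations follows Kuranishi~\cite{Kuranishi}, and the regularity argument uses Angenent's parameter trick~\cite{Angenent}.

Section~\ref{sec:constrained} sets up the constrained problem, derives its Bianchi identities and relates multipliers to the Lepage equivalent. Section~\ref{sec:rule} constructs a parametrix which respects the boundary, describes the admissible sections near a given one and proves the multiplier rule. Section~\ref{sec:contra} deals with contravariance and Section~\ref{sec:sharp} with the necessity of the complex condition. Section~\ref{sec:examples} contains examples, among them the flat condition of reduced field theories.

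Two questions are left open. Constraints with real characteristics, such as hyperbolic evolution equations, are not covered. Also, the converse in Theorem~\ref{thm:sharp} concerns only constraints without Bianchi identities.

\paragraph{Notations.} The base $M$ is a compact connected $m$-manifold with a volume form $\eta$ and a smooth boundary, which may be empty. Smooth means smooth up to the boundary. We write $\pi\colon E\to M$ for the configuration bundle, $V\pi$ for its vertical bundle, and $(x^i,u^a,u^a_i)$ for adapted coordinates on $J^1\pi$ with $\eta=dx^1\wedge\dots\wedge dx^m$. We put $\eta_i=\partial_{x^i}\lrcorner\eta$. A star on a differential operator denotes its formal transpose with respect to $\eta$. Repeated Latin indices are summed.

\section{Constrained Lagrangian field theory}\label{sec:constrained}

\begin{definition}
A \emph{constraint} is a submanifold $\cC\subset J^1\pi$ such that the projection $\cC\to E$ is a submersion. A section $s$ of $\pi$ is \emph{admissible} if $j^1s$ takes values in $\cC$. A \emph{variation} of $s$ is a smooth family $s_t$ of admissible sections, with $s_0=s$, which agree with $s$ to infinite order along $\partial M$. An admissible section is \emph{critical} for $L\in C^\infty(J^1\pi)$ if
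\[
\left.\frac{d}{dt}\right|_{t=0}\int_M L(j^1s_t)\,\eta=0
\]
for all its variations.
\end{definition}

In particular, a local minimizer among the admissible sections with given boundary values is critical. We do not assume that solutions of the linearized constraint are tangent to variations.

\subsection{Characteristics and Bianchi identities}

Let $z\in\cC$ lie over $e\in E$ and $x\in M$. The vectors tangent to $\cC$ and to the fibre of $J^1\pi\to E$ form a subspace $g_z\subset T_x^*M\otimes V_e\pi$. The quotient
\[
F_z=(T_x^*M\otimes V_e\pi)/g_z
\]
is the normal space of $\cC$ at $z$. Let $F'_z$ be the cokernel of the induced map
\begin{equation}\label{eq:prolonged}
S^2T_x^*M\otimes V_e\pi\longrightarrow T_x^*M\otimes F_z .
\end{equation}
For a complex covector $\zeta$ at $x$, tensoring with $\zeta$ and passing to the quotient defines maps between the complexified spaces
\begin{equation}\label{eq:symbols}
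V_e\pi\xrightarrow{\ a_z(\zeta)\ }F_z\xrightarrow{\ b_z(\zeta)\ }F'_z,\qquad b_z(\zeta)a_z(\zeta)=0 .
\end{equation}
The map $a_z$ is the symbol of the constraint.

As usual~\cite{BCGGG,Seiler}, $\cC$ is called \emph{involutive} if each $g_z$ passes Cartan's test, $\dim F'_z$ is constant, and each $z\in\cC$ is the $1$-jet of a local section whose prolongation is tangent to $\cC$ at $z$.

\begin{definition}
A complex covector $\zeta\neq0$ is \emph{characteristic} at $z$ if the rank of $a_z(\zeta)$ is smaller than the largest rank of the maps $a_z(\zeta')$. An admissible section $s$ is \emph{noncharacteristic} if there are no real characteristic covectors at $j^1_xs$ for $x\in M$, and no complex ones for $x\in\partial M$. The constraint has \emph{maximal complex rank} if $a_z(\zeta)$ is onto for all $z\in\cC$ and all complex $\zeta\neq0$.
\end{definition}

If for each $z$ some $a_z(\zeta)$ is onto, the constraint can be solved for the derivatives in one direction, and it is involutive with $F'=0$. Thus a constraint of maximal complex rank is involutive and all its admissible sections are noncharacteristic. For $m=1$ every constraint has maximal complex rank.

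\begin{lemma}\label{lem:exact}
Let $\cC$ be involutive. A covector $\zeta\neq0$ is not characteristic at $z$ if and only if \eqref{eq:symbols} is exact at $F_z$.
\end{lemma}

\begin{proof}
Regard the transposes of $a_z$ and $b_z$ as maps of free modules over the ring of polynomials in $\zeta$. By construction, $(F'_z)^*$ is the space of linear relations among the rows of $a_z$. An involutive tableau has vanishing Spencer cohomology, or dually, the module $\operatorname{coker}a_z^t$ has a linear minimal resolution (\cite[Ch.~VIII]{BCGGG}, \cite[Ch.~6]{Seiler}). Hence the linear relations generate all the relations:
\begin{equation}\label{eq:syzygy}
\ker a_z^t=\im b_z^t .
\end{equation}
If $\zeta$ is not characteristic, $\operatorname{coker}a_z^t$ is locally free at $\zeta$, so \eqref{eq:syzygy} remains true after evaluation at $\zeta$. Conversely, the ranks of $a_z$ and $b_z$ add up to at most $\dim F_z$ everywhere, and both are maximal at a generic covector. If they add up to $\dim F_z$ at $\zeta$, both are maximal at $\zeta$.
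\end{proof}

Ranks are lower semicontinuous. It follows that the rank of $a_z(\zeta)$ is locally constant on the set of noncharacteristic pairs $(z,\zeta)$, and that this set is open. In particular, being noncharacteristic is a $C^1$-open condition on admissible sections.

Fix an admissible section $s$. Write $V=s^*V\pi$, and denote by $F$ and $F'$ the bundles over $M$ obtained by pulling back along $j^1s$. A fibrewise exponential map identifies the sections of $\pi$ near $s$ with the small sections $v$ of $V$.

\begin{lemma}\label{lem:bianchi}
Let $\cC$ be involutive. For $C^1$-small $v\in\Gamma(V)$ there are a section $\Phi(v)$ of $F$ and a first-order linear operator $\Psi_v\colon\Gamma(F)\to\Gamma(F')$ with the following properties.
\begin{enumerate}[label={\arabic*)},nolistsep]
\item $\Phi(v)$ and the coefficients of $\Psi_v$ are smooth functions of $j^1v$.
\item $v$ is admissible if and only if $\Phi(v)=0$.
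\item $\Psi_v\Phi(v)=0$ for all $v$, admissible or not.
\item If $v$ is admissible, the linearization $\ell_v$ of $\Phi$ and the operator $\Psi_v$ have symbols $a$ and $b$, and $\Psi_v\ell_v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose connections on the bundles and a splitting $T^*M\otimes V=g\oplus F$ along $j^1s$. A jet is then a tuple $(x,v,q_g,q_F)$, where $q_g+q_F=\nabla v$. Near $j^1s(M)$ the constraint is a graph $q_F=f(x,v,q_g)$, and we put $\Phi=q_F-f(x,v,q_g)$.

The expression $\nabla(\Phi(v))$ is affine in the second derivatives of $v$. Its linear part depends only on $(x,v,q_g)$, and it is the map~\eqref{eq:prolonged} at the point of $\cC$ with these coordinates. It therefore has constant rank. Realize $F'$ as a complement of its image along $j^1s$, and let $\beta(x,v,q_g)\colon T^*M\otimes F\to F'$ be the projection along the image. Then $\beta\nabla(\Phi(v))$ is a function of $j^1v$ alone. By the last condition in the definition of involutivity it vanishes on $\cC$. Since $(x,v,q_g,\Phi)$ are coordinates, Hadamard's lemma writes it as $\gamma\,\Phi$ with $\gamma$ a smooth function of $j^1v$. Put $\Psi_v=\beta\nabla-\gamma$. The identity $\Psi_v\ell_v=0$ follows by differentiating~3).
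\end{proof}

We write $\ell=\ell_0$ and $\Psi=\Psi_0$. These operators do not depend on the choices. Indeed, $\ell w$ is the normal component of $j^1w$. Also, $\Psi$ is determined by its symbol and by $\Psi\ell=0$, because the values of $\ell$ at a point span $F$. For the same reason, if $v$ is admissible then $(\ell_v,\Psi_v)$ agrees, up to bundle isomorphisms, with the pair attached to the section $v$ itself.

\subsection{Multipliers and the Lepage equivalent}

Let $\mathcal{E}_L(s)\in\Gamma(V^*)$ be the Euler--Lagrange expression of $L$ along $s$.

\begin{definition}
A \emph{multiplier} of $s$ is a pair $(\nu_0,\nu)\in\R\times\Gamma(F^*)$ such that
\begin{equation}\label{eq:multiplier}
\nu_0\,\mathcal{E}_L(s)+\ell^*\nu=0 .
\end{equation}
It is \emph{normal} if $\nu_0=1$, \emph{abnormal} if $\nu_0=0$, and \emph{trivial} if $\nu_0=0$ and $\nu=\Psi^*\varphi$ for some $\varphi\in\Gamma(F'^*)$. We put
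\[
\cA(s)=\frac{\ker\ell^*}{\Psi^*\Gamma(F'^*)},\qquad \cO(s)=\frac{\ker\Psi}{\ell\,\Gamma(V)},
\]
where all sections are smooth and no boundary condition is imposed. The \emph{corank} of $s$ is $c(s)=\dim\cA(s)$.
\end{definition}

If $\cC$ is locally given by independent equations $\Phi^A=0$, then \eqref{eq:multiplier} is the Euler--Lagrange equation of $\nu_0L+\nu_A\Phi^A$. When $F'=0$ the only trivial multiplier is zero. A section with a normal multiplier is critical, as one sees by integrating by parts.

Let $W_{L\eta}\to J^1\pi$ be the classical Lepage equivalent used in~\cite{CG}. It has coordinates $(x^i,u^a,u^a_i,p^i_a)$ and carries the $m$-form
\[
\lambda_{L\eta}=L\eta+p^i_a\,(du^a-u^a_jdx^j)\wedge\eta_i .
\]
The Lepage equivalent of the constrained problem is its restriction $W_\cC$ to $\cC$. A section $\Gamma$ of $W_\cC\to M$ is a \emph{solution} if $\Gamma^*(X\lrcorner d\lambda_{L\eta})=0$ for every vector field $X$ on $W_\cC$ which is vertical over $M$.

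\begin{proposition}\label{prop:lepage}
An admissible section is covered by a solution of $(W_\cC,\lambda_{L\eta})$ if and only if it has a normal multiplier.
\end{proposition}

\begin{proof}
For vertical $X$ one has $\Gamma^*(X\lrcorner d\lambda_{L\eta})=\langle\epsilon,X\rangle\eta$, where
\[
\epsilon=\Big(\fpd{L}{u^a}-\fpd{p^i_a}{x^i}\Big)du^a+\Big(\fpd{L}{u^a_i}-p^i_a\Big)du^a_i+\Big(\fpd{u^a}{x^i}-u^a_i\Big)dp^i_a .
\]
So $\Gamma$ is a solution if and only if $\epsilon$ is the vertical part of $-\nu_Ad\Phi^A$ for a section $\nu$ of $F^*$. Comparing components gives
\[
u^a_i=\fpd{u^a}{x^i},\qquad p^i_a=\fpd{L}{u^a_i}+\nu_A\fpd{\Phi^A}{u^a_i},\qquad \fpd{p^i_a}{x^i}=\fpd{L}{u^a}+\nu_A\fpd{\Phi^A}{u^a}.
\]
The first two equations define $\Gamma$ in terms of $s$ and $\nu$. The third is then \eqref{eq:multiplier} with $\nu_0=1$.
\end{proof}

\section{The multiplier rule}\label{sec:rule}

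In this section $\cC$ is involutive and $s$ is a noncharacteristic admissible section.

\subsection{A parametrix which respects the boundary}

Embed $M$ in a closed $m$-manifold $\hM$, and extend the bundles and the coefficients of the operators arbitrarily. For an integer $k$, let $\dot H^k$ be the space of sections in $H^k(\hM)$ which are supported in $M$. Let $\bar H^k$ be the space of restrictions of sections in $H^k(\hM)$ to the interior of $M$. The dual of $\dot H^k$ is $\bar H^{-k}$ (see~\cite[Appendix B.2]{Hormander}). For $k\geq0$, $\dot H^k$ is a closed subspace of $\bar H^k$. The first scale describes fields with fixed boundary values, and the second fields with free boundary values.

We write $\cH^k$ for either scale, and we call an element \emph{smooth} if it lies in every $\cH^k$. In the first scale this includes vanishing to infinite order along $\partial M$. Smooth elements are dense, and $\cH^{k+1}\subset\cH^k$ is compact.

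A pseudodifferential operator on $\hM$ is \emph{adapted} to $\dot H$ if it preserves the distributions supported in $M$. It is adapted to $\bar H$ if it preserves those supported in $\hM\setminus\operatorname{int}M$. Adapted operators are closed under composition, include the differential operators, and act on the corresponding scale.

\begin{proposition}\label{prop:parametrix}
For each of the two scales there are adapted pseudodifferential operators $K$, $K'$, $C$ of order $-1$ such that
\begin{equation}\label{eq:homotopy}
\ell K+K'\Psi=1-C\qquad\text{on }\cH^k(F),\text{ for all }k .
\end{equation}
\end{proposition}

\begin{proof}
We first work in local trivializations and write $a=a(x,\zeta)$, $b=b(x,\zeta)$ for the symbols along $j^1s$. Let $d=\rank F$. By Lemma~\ref{lem:exact}, there is a constant $r$ such that $a$ and $b$ have ranks $r$ and $d-r$ at noncharacteristic covectors, and no larger ranks elsewhere.

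Let $\Delta$ be an $r\times r$ minor of $a$, and let $a^\sharp$ be the adjugate of the corresponding submatrix, completed with zeros. The minors of size $r+1$ vanish, so $aa^\sharp a=\Delta a$. In the same way, a minor $\Delta'$ of $b$ of size $d-r$ gives $b^\sharp$ with $bb^\sharp b=\Delta'b$. (A minor of size zero is $1$, with adjugate $0$.) At a noncharacteristic covector, $\Delta'-b^\sharp b$ takes values in $\ker b=\im a$, which is annihilated by $\Delta-aa^\sharp$. The product of these two polynomial matrices therefore vanishes identically, that is,
\[
\Delta\Delta'\,\mathrm{Id}=a\,\big[a^\sharp(\Delta'-b^\sharp b)\big]+\big[\Delta b^\sharp\big]\,b .
\]
Numbering the pairs of minors by $\mu$, we obtain identities
\begin{equation}\label{eq:minors}
\Delta_\mu\,\mathrm{Id}=a\,k_\mu+k'_\mu\,b .
\end{equation}
Here $\Delta_\mu$, $k_\mu$, $k'_\mu$ are smooth in $x\in M$ and homogeneous polynomials in $\zeta$, of degrees $d$, $d-1$, $d-1$. The $\Delta_\mu$ have no common zero at a noncharacteristic covector.

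In a chart inside $\operatorname{int}M$, take for $K$ and $K'$ operators with principal symbols
\[
\frac{\sum_\mu\overline{\Delta_\mu}\,k_\mu}{\sum_\mu|\Delta_\mu|^2},\qquad \frac{\sum_\mu\overline{\Delta_\mu}\,k'_\mu}{\sum_\mu|\Delta_\mu|^2},
\]
evaluated at $(x,i\xi)$ with $\xi$ real. By~\eqref{eq:minors}, $\ell K+K'\Psi-1$ has order $-1$.

Now let $x_0\in\partial M$, and take a chart in which $M=\{x^m\geq0\}$. The polynomials $\Delta_\mu(x_0,\cdot)$ have no common complex zero other than $\zeta=0$. By the Nullstellensatz there is $N$ such that every homogeneous polynomial of degree $N$ is a combination of them with coefficients of degree $N-d$. This says that a certain linear map between finite-dimensional spaces is onto. It thus remains true for $x$ near $x_0$, with coefficients which are smooth in $x$. Combining it with~\eqref{eq:minors} and replacing $\zeta$ by $\partial$, we get differential operators $K_\alpha$, $K'_\alpha$, $R_\alpha$ of order at most $N-1$ such that
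\begin{equation}\label{eq:nullstellensatz}
\ell K_\alpha+K'_\alpha\Psi=\partial^\alpha+R_\alpha\quad\text{on }M,\qquad|\alpha|=N .
\end{equation}

Choose a smooth function $\theta$ of integral one on the unit sphere. We take it supported in $\{x^m>0\}$ for the scale $\dot H$, and in $\{x^m<0\}$ for the scale $\bar H$. Put
\[
t_\alpha(x)=\frac{N}{\alpha!}\,\frac{x^\alpha}{|x|^m}\,\theta\Big(\frac{x}{|x|}\Big).
\]
For a test function $\varphi$ and a unit vector $\omega$, Taylor's formula gives
\[
\varphi(0)=\frac{(-1)^N}{(N-1)!}\int_0^\infty\tau^{N-1}\frac{d^N}{d\tau^N}\varphi(\tau\omega)\,d\tau .
\]
Integrating against $\theta(\omega)$ shows that $\sum_{|\alpha|=N}\partial^\alpha t_\alpha=\delta$. Let $T_\alpha$ be the convolution with the product of $t_\alpha$ and a cutoff function equal to $1$ near the origin. Since $t_\alpha$ is homogeneous of degree $N-m$ and smooth off the origin, $T_\alpha$ is a scalar pseudodifferential operator of order $-N$. It is adapted by the choice of $\theta$, and $\sum\partial^\alpha T_\alpha-1$ is adapted and smoothing. With $K=\sum K_\alpha T_\alpha$ and $K'=\sum K'_\alpha T_\alpha$, equation~\eqref{eq:nullstellensatz} gives
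\[
\ell K+K'\Psi=\sum\partial^\alpha T_\alpha+\sum R_\alpha T_\alpha+\sum K'_\alpha[T_\alpha,\Psi]
\]
on the chosen scale. The last two sums are adapted and of order $-1$.

Finally, take a partition of unity $\varphi_j$ on $M$ subordinate to these charts, with local operators $K_j$, $K_j'$ whose kernels are supported close to the diagonal. Put $K=\sum K_j\varphi_j$ and $K'=\sum K'_j\varphi_j$. This adds the error $\sum K'_j[\varphi_j,\Psi]$, which is adapted and of order $-1$. Taking real parts makes all the operators real.
\end{proof}

\subsection{Some technical results}

Fix a scale and an integer $k$, and put
\[
Z=\ker\Psi\subset\cH^k(F),\qquad B=\ell\,\cH^{k+1}(V)\subset Z .
\]
Orthogonality will refer to the Hilbert space $\cH^k(F)$.

\begin{lemma}\label{lem:fredholm}
The following statements hold.
\begin{enumerate}[label={\arabic*)},nolistsep]
\item $B$ is closed. The space $Z/B$ is finite-dimensional, and it is isomorphic to the same quotient formed with smooth elements.
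\item $\ell$ has a bounded right inverse $S=KR+S_0$ on $B$. Here $R\colon B\to Z$ is bounded and preserves smoothness, and $S_0$ is bounded, has finite rank and takes smooth values.
\item There is $c_0$ such that $\|y\|_k\leq c_0\|\Psi y\|_{k-1}$ for all $y\perp Z$.
\item If $y\in\cH^k(F)$ and $\Psi y$ is smooth, then $\Psi y=\Psi y'$ for a smooth $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $C$ is compact on $\cH^k(F)$. For large $j$, Riesz theory splits this space into the finite-dimensional space $\cN=\ker(1-C)^j$ and the space $\im(1-C)^j$, on which $1-C$ is invertible. Let $P$ be the projection onto $\cN$, and let $R$ be the inverse of $1-C$ on the second summand, extended by zero. Then
\[
(1-C)R=R(1-C)=1-P .
\]
Since $C$ gains one derivative, $\cN$ consists of smooth elements and $R$ preserves smoothness. From $\Psi C=(1-\Psi K')\Psi$ we see that $C$ preserves $Z$. Applying Riesz theory to $C|_Z$, so do $P$ and $R$. Hence~\eqref{eq:homotopy} gives
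\begin{equation}\label{eq:decomposition}
y=Py+\ell KRy,\qquad y\in Z .
\end{equation}

Let $\cN_0\subset\cN$ consist of the elements of the form $\ell w$ with $w$ smooth, and choose a linear right inverse $S_1$ of $\ell$ on $\cN_0$ with smooth values. By~\eqref{eq:decomposition}, $P\ell w\in\cN_0$ for smooth $w$. By density, $P$ maps the closure of $B$ into $\cN_0$. So $S=KR+S_1P$ is a right inverse of $\ell$ on the closure of $B$. This shows that $B$ is closed and proves~2). Every class in $Z/B$ has a representative in $\cN$ by~\eqref{eq:decomposition}, and a smooth element of $B$ has a smooth preimage by~2). This proves~1).

If $y\perp Z$, then $y\perp\ell Ky$, and so $\|y\|_k\leq\|K'\Psi y\|_k+\|Cy\|_k$. Since $C$ is compact and $\Psi$ is injective on $Z^\perp$, the usual compactness argument removes the last term and gives~3). For~4), write $y=Py+R\ell Ky+RK'\Psi y$. The middle term lies in $Z$, so we can take $y'=Py+RK'\Psi y$.
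\end{proof}

The proof uses only $\Psi\ell=0$ and~\eqref{eq:homotopy}. It therefore applies also to the transposed pair $(\Psi^*,\ell^*)$ on the dual scale. By 1) and 3), both $\ell$ and $\Psi$ have closed range, so the dual of $Z/B$ is $\ker\ell^*/\im\Psi^*$. We conclude that, for every $k$,
\begin{equation}\label{eq:duality}
\cA(s)\simeq(Z/B)^*\quad\text{in the scale }\dot H,\qquad \cO(s)\simeq Z/B\quad\text{in the scale }\bar H .
\end{equation}
In particular, both spaces are finite-dimensional.

From now on $k>m/2$. Write $\Phi(v)=\ell v+Q(v)$, and extend $Q$ to $\hM$ as a smooth function of $j^1v$ which vanishes to second order at zero. Then $Q$ is a smooth map from a neighbourhood of $0$ in $\cH^{k+1}$ to $\cH^k$, with $dQ(0)=0$. The operators $\ell_v\colon\cH^{k+1}\to\cH^k$ and $\Psi_v\colon\cH^k\to\cH^{k-1}$ depend smoothly on $v\in\bar H^{k+1}$. The identities of Lemma~\ref{lem:bianchi} extend to these spaces by continuity and differentiation.

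The implicit function theorem will give admissible sections of class $H^{k+1}$. The next lemma shows that they are smooth.

\begin{lemma}\label{lem:regularity}
There is $\delta>0$ with the following property. Let $w(t)$ be a family of smooth elements of $\cH^{k+1}(V)$ which is smooth in $(t,x)$, and let $h(t)$ be a smooth curve in $Z$. Suppose that $\|w\|_{k+1}<\delta$, $\|h\|_k<\delta$ and $\Phi(w+Kh)=0$. Then $h(t)$ is a family of smooth elements which is smooth in $(t,x)$.
\end{lemma}

\begin{proof}
Let $J_\varepsilon$ be mollifiers on $\hM$, built with a partition of unity. In the boundary charts we use convolution kernels supported in the same half-space as $\theta$. The $J_\varepsilon$ are adapted and smoothing, and they converge strongly to the identity on $H^k(\hM)$. Since $C$ is compact, we can fix $\varepsilon$ so that $C_1=C-J_\varepsilon C$ has norm less than $1/2$. As $\Psi h=0$, we have $\ell Kh=h-Ch$, and the equation becomes
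\begin{equation}\label{eq:fixed}
h=C_1h-Q(w+Kh)+g,\qquad g=J_\varepsilon Ch-\ell w .
\end{equation}
The family $g$ is smooth in $(t,x)$. Extend $w$ and $g$ to $\hM$, by zero in the scale $\dot H$ and with Seeley's operator~\cite{Seeley} in the scale $\bar H$. The extensions are smooth in $(t,x)$, and their norms in $H^{k+1}$ and $H^k$ are $O(\delta)$. For small $\delta$, and with $w,g$ regarded as data, the right-hand side of~\eqref{eq:fixed} is a contraction on a small ball of $\cH^k$ and on a small ball of $H^k(\hM)$. Its fixed point $\hat h(t)\in H^k(\hM)$ is continuous in $t$, and it extends $h(t)$ by uniqueness.

Take vector fields $X_1,\dots,X_e$ which span $T\hM$ at every point, and lift them to the bundles by connections. For $\tau\in\R^e$, let $U_\tau$ be the pullback by the composition of their flows at times $\tau_1,\dots,\tau_e$. Then $U_\tau\hat h(t)$ solves~\eqref{eq:fixed} with $C_1$, $K$, $Q$ conjugated by $U_\tau$ and with data $U_\tau w$, $U_\tau g$. The conjugates of a pseudodifferential operator form a smooth family of pseudodifferential operators. The conjugate of $Q$ is a smooth function of $\tau$ and of the $1$-jet. So the new equation depends smoothly on $(t,\tau)$ as an equation in $H^k(\hM)$, and its linearization at $\tau=0$ is invertible.

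The map $(t,\tau)\mapsto U_\tau\hat h(t)$ is a continuous solution of it. By the implicit function theorem, it is smooth near $\tau=0$ with values in $H^k(\hM)\subset C^0$. Evaluate it at a point $x$. The flows define a submersion from a neighbourhood of $0\in\R^e$ onto a neighbourhood of $x$, so $\hat h$ is smooth in $(t,x)$.
\end{proof}

\subsection{The multiplier rule for first-order field theories}

We first show that, near $s$, the constraint amounts to finitely many equations on the solutions of its linearization. Let $\Pi$ be the orthogonal projection onto $B$, and let $\ker\ell$ denote the kernel in $\cH^{k+1}(V)$. We have $\cH^{k+1}(V)=\ker\ell\oplus S(B)$. The projection $1-S\ell$ onto $\ker\ell$ preserves smoothness, so smooth elements are dense in $\ker\ell$.

\begin{proposition}\label{prop:model}
In either scale there are smooth maps, defined near $0\in\ker\ell$,
\[
\chi(w)=w+Sy(w)\in\cH^{k+1}(V),\qquad \kappa(w)\in Z\cap B^\perp,
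\]
with $y(w)\in B$, $y(0)=0$ and $dy(0)=0$, such that the small solutions of $\Phi(v)=0$ are exactly the sections $\chi(w)$ with $\kappa(w)=0$. If $\kappa$ vanishes identically, then $\chi$ takes small smooth families of smooth elements to smooth families of smooth elements.
\end{proposition}

\begin{proof}
For $v=w+Sy$ we have $\Pi\Phi(v)=y+\Pi Q(w+Sy)$. By the implicit function theorem, the equation $\Pi\Phi(v)=0$ determines $y=y(w)$, with $y(0)=0$ and $dy(0)=0$. Let $\kappa(w)$ be the orthogonal projection of $\Phi(\chi(w))$ onto $Z\cap B^\perp$. Every small solution of $\Phi(v)=0$ is then of the form $\chi(w)$ with $\kappa(w)=0$.

Conversely, let $v=\chi(w)$ with $\kappa(w)=0$. Then $\Phi(v)\perp Z$. Lemma~\ref{lem:fredholm} and the Bianchi identity give
\[
\|\Phi(v)\|_k\leq c_0\|\Psi\Phi(v)\|_{k-1}=c_0\|(\Psi-\Psi_v)\Phi(v)\|_{k-1}\leq\tfrac12\|\Phi(v)\|_k
\]
for small $v$, so $\Phi(v)=0$. For the last assertion, write $\chi(w)=(w+S_0y)+K(Ry)$ and apply Lemma~\ref{lem:regularity}.
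\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that $\kappa$ vanishes near $0$ in the scale $\dot H$. If $s$ is critical for $L$, it has a normal multiplier.
\end{lemma}

\begin{proof}
Let $w\in\ker\ell$ be smooth. By Proposition~\ref{prop:model}, $\chi(tw)$ is a variation of $s$ with derivative $w$. Hence
\[
\int_M\langle\mathcal{E}_L(s),w\rangle\,\eta=0 .
\]
By density this holds for all $w\in\ker\ell$. Since $\ell$ has closed range, there is $\nu\in\bar H^{-k}(F^*)$ with $\ell^*\nu=-\mathcal{E}_L(s)$. By Lemma~\ref{lem:fredholm}, part 4), for the transposed pair, $\nu$ can be chosen smooth on $M$.
\end{proof}

\begin{theorem}[Multiplier rule]\label{thm:rule}
Let $\cC$ be an involutive constraint and $s$ a noncharacteristic admissible section. Then the corank $c(s)$ is finite. If $s$ is critical for a Lagrangian $L$, it has a nontrivial multiplier $(\nu_0,\nu)$ with $\nu$ smooth on all of $M$. If $c(s)=0$, the multiplier can be taken to be normal, and it is then unique up to a trivial one.
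\end{theorem}

\begin{proof}
The corank is finite by~\eqref{eq:duality}. If $c(s)>0$, a nonzero class in $\cA(s)$ gives a nontrivial abnormal multiplier. If $c(s)=0$, then $Z=B$ in the scale $\dot H$ by~\eqref{eq:duality}. So $\kappa=0$ and Lemma~\ref{lem:normal} applies. Two normal multipliers differ by an abnormal one, which in this case is trivial.
\end{proof}

\begin{remark}
The Lagrangian enters only through $\mathcal{E}_L(s)$, so it may be of any order. When $\partial M$ is empty, the hypothesis on $s$ involves only real covectors.
\end{remark}

\section{Contravariance}\label{sec:contra}

By Proposition~\ref{prop:lepage}, contravariance requires a \emph{normal} multiplier. Theorem~\ref{thm:rule} provides one when the corank is zero. For many constraints, however, the corank is never zero; incompressibility is an example. We now show that abnormal multipliers are harmless if they persist when $s$ is deformed. The deformations in question are allowed to change the boundary values.

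We keep the notation of Section~\ref{sec:rule}.

\begin{lemma}\label{lem:semicontinuity}
In either scale, let $\ell'\colon\cH^{k+1}\to\cH^k$ and $\Psi'\colon\cH^k\to\cH^{k-1}$ be sufficiently close to $\ell$ and $\Psi$, with $\Psi'\ell'=0$. Then
\[
\dim(\ker\Psi'/\im\ell')\leq\dim(Z/B),
\]
and equality implies $\im\ell'\cap B^\perp=0$.
\end{lemma}

\begin{proof}
The operator $\Pi\ell'S$ is close to the identity of $B$, so it is invertible. Therefore
\[
\ker\Psi'=\ell'S(B)\oplus(\ker\Psi'\cap B^\perp),\qquad \im\ell'=\ell'S(B)\oplus(\im\ell'\cap B^\perp).
\]
If $y\in\ker\Psi'$ is orthogonal to $Z$, then $\|y\|_k\leq c_0\|(\Psi-\Psi')y\|_{k-1}$, and so $y=0$. Hence the orthogonal projection onto $Z$ embeds $\ker\Psi'\cap B^\perp$ in $Z\cap B^\perp$. Both claims follow.
\end{proof}

In view of~\eqref{eq:duality}, the functions $c(s)$ and $\dim\cO(s)$ are upper semicontinuous on the set of noncharacteristic admissible sections, with its $C^\infty$ topology. Let $\cU$ be the open subset on which $\cO(s)=0$. The next result shows that this condition is often automatic.

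\begin{proposition}\label{prop:unobstructed}
Let $s$ be an admissible section of an involutive constraint.
\begin{enumerate}[label={\arabic*)},nolistsep]
\item If $\cC$ has maximal complex rank and $\partial M\neq\emptyset$, then $\cO(s)=0$.
\item If there are no complex characteristic covectors at $j^1_{x_0}s$, with $x_0\in\operatorname{int}M$, then the restriction of $s$ to a sufficiently small coordinate ball about $x_0$ is noncharacteristic and has $\cO=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Here $\Psi=0$. The dual of $\cO(s)$ is the kernel of $\ell^*$ in $\dot H^{-k}$. By Lemma~\ref{lem:fredholm} for the transposed pair, its elements $\nu$ are smooth and vanish to infinite order along $\partial M$. The identity~\eqref{eq:nullstellensatz} now holds near every point of $M$. Its transpose expresses all derivatives of $\nu$ of order $N$ linearly in terms of those of lower order. So the $(N-1)$-jet of $\nu$ satisfies a homogeneous linear ordinary differential equation along every curve in the chart. The set where $\nu$ vanishes to infinite order is thus open, closed and nonempty, and $\nu=0$.

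2) The restriction is noncharacteristic by openness. Rescale the ball of radius $r$ to the closed unit ball $D$. As $r\to0$, the operators $r\ell$ and $r\Psi$ converge in norm to the constant coefficient operators $a(\partial)$ and $b(\partial)$ frozen at $x_0$. By Lemma~\ref{lem:semicontinuity} it is enough to treat this pair, to which Section~\ref{sec:rule} applies.

We use the Ehrenpreis--Malgrange theorem~\cite{Ehrenpreis}: if \eqref{eq:syzygy} holds, every smooth solution of $b(\partial)y=0$ on a convex open set is $a(\partial)w$ for some smooth $w$ on that set. Let $y$ be a smooth solution on $D$. For $0<\vartheta<1$, the function $y(\vartheta x)$ is a solution on a larger open ball, so its restriction to $D$ lies in $B$. It converges to $y$ as $\vartheta\to1$, and $B$ is closed. Hence $y\in B$.
\end{proof}

\begin{theorem}[Contravariance]\label{thm:contra}
Let $\cC$ be involutive, and let $\cU_0\subset\cU$ be the set of sections near which the corank is constant. Then $\cU_0$ is open and dense in $\cU$. For every $s\in\cU_0$ and every Lagrangian $L$, the section $s$ is critical if and only if it is covered by a solution of $(W_\cC,\lambda_{L\eta})$.
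\end{theorem}

\begin{proof}
The set $\cU_0$ is open by definition. In any nonempty open subset of $\cU$ the corank attains its minimum, and by upper semicontinuity it is constant near a minimum point. So $\cU_0$ is dense.

Let $s\in\cU_0$. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:lepage}, it suffices to prove that $\kappa$ vanishes near $0$ in the scale $\dot H$. Choose $k>m/2$ so large that all smooth admissible sections which are $\bar H^{k+1}$-close to $s$ have corank $c(s)$.

We first apply Proposition~\ref{prop:model} in the scale $\bar H$, where $Z=B$ because $\cO(s)=0$. It shows that the small solutions $v\in\bar H^{k+1}$ of $\Phi(v)=0$ form a submanifold $\cS$, in which smooth sections are dense. This submanifold is the zero set of the submersion $\Pi\Phi$, so $T_v\cS$ contains the kernel of $\ell_v$.

For the rest of the proof $B$, $\Pi$, $S$ and $\ker\ell$ refer to the scale $\dot H$. For $w\in\ker\ell$ and $v\in\cS$, put
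\[
X_w(v)=w-S\,(\Pi\ell_vS)^{-1}\,\Pi\ell_vw\ \in\ \dot H^{k+1}(V).
\]
This is smooth in $v$ and linear in $w$. It satisfies $X_w(0)=w$ and $\Pi\ell_vX_w(v)=0$, so that
\[
\ell_vX_w(v)\in\im\ell_v\cap B^\perp .
\]
If $v$ is smooth, it has the same corank as $s$. By~\eqref{eq:duality}, equality then holds in Lemma~\ref{lem:semicontinuity} for the pair $(\ell_v,\Psi_v)$, and hence $\ell_vX_w(v)=0$. By density the same is true for all $v\in\cS$ near $0$.

Thus $X_w$ is a vector field on $\cS$ with values in the closed subspace $\dot H^{k+1}$. For small $w$, let $e(w)$ be the point reached at time one by its integral curve through $0$. The map $e$ is smooth, $de(0)w=w$, and $e(w)$ is a solution of $\Phi=0$ which lies in $\dot H^{k+1}$. By Proposition~\ref{prop:model}, $\kappa$ vanishes at the projection $(1-S\ell)e(w)$. The map $w\mapsto(1-S\ell)e(w)$ is a local diffeomorphism of $\ker\ell$ at $0$. So $\kappa$ vanishes near $0$.
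\end{proof}

Together with Proposition~\ref{prop:unobstructed}, this gives the following.

\begin{corollary}\label{cor:generic}
Let $\cC$ have maximal complex rank and let $\partial M\neq\emptyset$. There is an open dense set of admissible sections on which the Lepage equivalent is contravariant for all Lagrangians. If the corank is constant, it is contravariant at every admissible section.
\end{corollary}

\section{Necessity of the complex rank condition}\label{sec:sharp}

The obvious analogue of the classical rank condition asks only that the symbol be onto at nonzero real covectors. We now show that this is not enough. Let $M$ be the closed unit ball of $\R^m$, let $A^1,\dots,A^m$ be real $p\times n$ matrices, and put $a(\zeta)=\zeta_iA^i$. Consider the constraints
\begin{equation}\label{eq:semilinear}
A^i\partial_iu=f(x,u,v),
\end{equation}
where $u$ takes values in $\R^n$, $v$ stands for any number of further fields, and $f$ is smooth.

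\begin{theorem}[Sharpness]\label{thm:sharp}
Suppose that $a(\xi)$ is onto for all real $\xi\neq0$. The following are equivalent.
\begin{enumerate}[label={\arabic*)},nolistsep]
\item $a(\zeta)$ is onto for all complex $\zeta\neq0$.
\item For every constraint~\eqref{eq:semilinear} and every Lagrangian, each critical section has a nonzero multiplier.
\end{enumerate}
If they fail, there are smooth functions $\rho\colon M\to\R$ and $\gamma\colon M\to\R^p$ such that the problem
\begin{equation}\label{eq:counterexample}
L=\tfrac12|u|^2+\tfrac12|v|^2-\langle\gamma,v\rangle,\qquad A^i\partial_iu+\rho v=0,\qquad v\in\R^p,
\end{equation}
has the zero section as its unique minimizer with zero boundary values, while no connected neighbourhood of the origin carries a nonzero multiplier for it, even in the sense of distributions.
\end{theorem}

\begin{proof}
Condition 1) implies 2) by Theorem~\ref{thm:rule}. Suppose that 1) fails, and take $\zeta\neq0$ and $e\in\C^p$ with $a(\zeta)^te=0$. We may assume that $\re e\neq0$ and that $\tau(x)=\zeta_ix^i$ satisfies $|\tau|\leq1$ on $M$. By the hypothesis on real covectors, $\re\zeta\neq0$.

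Let $H(\tau)$ be $1$ for $\re\tau>0$ and $0$ otherwise. By Runge's theorem there are polynomials $q_j$ with
\[
|q_j-H|\leq1/j\quad\text{on}\quad\{|\tau|\leq1,\ |\re\tau|\geq1/j\}.
\]
Choose a smooth function $\rho_0\colon\R\to[0,1]$, flat at $0$ and positive elsewhere, such that for every $j$
\[
\rho_0(r)\Big(1+\sup_{|\tau|\leq1}|q_j|\Big)\leq1/j\qquad\text{whenever }|r|\leq1/j .
\]
This is possible because only finitely many of these conditions apply away from any neighbourhood of $r=0$. Put
\[
\rho=\rho_0(\re\tau),\qquad\gamma=\rho\,H(\tau)\re e,\qquad\nu_j=\re\big(q_j(\tau)e\big).
\]
Then $\gamma$ is smooth, $(A^i)^t\partial_i\nu_j=0$, and $\rho\nu_j\to\gamma$ uniformly on $M$.

If $(u,v)$ is admissible and $u$ vanishes on $\partial M$, then
\[
\int_M\langle\gamma,v\rangle=\lim_j\int_M\langle\nu_j,\rho v\rangle=-\lim_j\int_M\langle\nu_j,A^i\partial_iu\rangle=0 .
\]
The action is therefore $\frac12\int(|u|^2+|v|^2)$, and zero is the unique minimizer.

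A multiplier for the zero section satisfies
\[
(A^i)^t\partial_i\nu=0,\qquad\rho\nu=\nu_0\gamma .
\]
The first system has constant coefficients and injective real symbol, so its distribution solutions are real analytic. The second equation gives $\nu=0$ where $\re\tau<0$. On a connected neighbourhood of the origin we get $\nu=0$, and then $\nu_0=0$.
\end{proof}

\begin{remark}
The smallest instance is the constraint $\partial u/\partial\bar z+\rho v=0$ for two complex fields on the disc. The minimizer is not isolated: any $u$ supported in $\{\rho>0\}$ determines an admissible $v$.

The failure also occurs for polynomial data. Regard $\rho$ and $\gamma$ in~\eqref{eq:counterexample} as additional fields. The Lagrangian and the constraint become quadratic and independent of $x$. At the section $(0,0,\rho,\gamma)$, the linearized constraint and the first variation are the same as before. This section is therefore critical and has no nonzero multiplier.
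\end{remark}

\section{Examples}\label{sec:examples}

\paragraph{The flat condition.} Let $P\to M$ be a principal $G$-bundle, with $m\geq2$. Reduction of a $G$-invariant field theory on $P$ gives a Lagrangian on the bundle of connections $J^1P/G$. The reduced fields which can be locally reconstructed are the flat connections $\mathsf A$. For this constraint,
\[
F=\Lambda^2T^*M\otimes\operatorname{ad}P,\qquad F'=\Lambda^3T^*M\otimes\operatorname{ad}P .
\]
Both $\ell$ and $\Psi$ are the covariant exterior derivative $d_{\mathsf A}$, and both symbols are the exterior product with $\zeta$. The constraint is involutive and has no complex characteristics. In terms of cohomology twisted by $\mathsf A$,
\[
\cA(\mathsf A)=H^{m-2}(M;\operatorname{ad}^*P),\qquad\cO(\mathsf A)=H^2(M;\operatorname{ad}P).
\]
A normal multiplier is an $(m-2)$-form whose covariant derivative is, up to sign, the reduced momentum. Theorem~\ref{thm:rule} says that the momentum of a critical connection has such a global potential whenever the first group vanishes. On a ball the second group is zero and the corank is constant, so Theorem~\ref{thm:contra} gives contravariance at every flat connection (compare~\cite{CGR}).

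\paragraph{The KdV equation.} In the example of~\cite[Section 5]{CG} the reduced fields are $(\sigma,\rho,\psi)$, and the flat condition is $\sigma_x=\rho_t$. Without the terms which contain the momentum, the reduced Lagrangian is
\[
\tfrac12\sigma\rho+\rho^3+\rho\psi_x+\tfrac12\psi^2 .
\]
The constraint has maximal complex rank and corank one. By Corollary~\ref{cor:generic}, on any compact domain the critical sections are the admissible sections for which the equations
\[
\nu_x=\tfrac12\rho,\qquad\nu_t=-\tfrac12\sigma-3\rho^2-\psi_x,\qquad\psi=\rho_x
\]
have a solution $\nu$. Eliminating $\nu$ gives $\rho_t+6\rho\rho_x+\rho_{xxx}=0$. The closed form which is prescribed as the momentum in~\cite{CG} appears here as $d\nu$, and it is determined by the variational principle.

\paragraph{Incompressibility.} Let $M\subset\R^m$ be a compact domain, and impose $\det Du=1$ on maps $u\colon M\to\R^m$. The symbol at $\zeta$ is the pairing with $(\operatorname{cof}Du)\zeta$, which is nonzero for all complex $\zeta\neq0$. By the Piola identity, $\ell^*\nu=-(\operatorname{cof}Du)\nabla\nu$, so the corank is always one. Corollary~\ref{cor:generic} gives every smooth critical deformation a smooth pressure, unique up to a constant (compare~\cite{LTO}).

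\paragraph{A jump of the corank.} On a ball, consider the constraint $\operatorname{div}u=v^2$, which has maximal complex rank. Here $\ell^*\nu=(-\nabla\nu,-2v\nu)$. The corank is one if $v$ vanishes identically, and zero otherwise. Every variation of the zero section has $\int v^2=0$, so this section is critical for $L=v$. A normal multiplier would satisfy $1-2v\nu=0$ with $v=0$, which is impossible. Hence the abnormal alternative in Theorem~\ref{thm:rule} and the restriction to an open dense set in Corollary~\ref{cor:generic} are both needed.

\end{document}
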